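\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\half}{\frac{1}{2}}

\begin{document}

\title{Equivariant spectral triples and the commutant\\ of $C(SU_q(2))$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C(SU_q(2))$ act on the GNS space of its Haar state, and let $F$ be the
sign of the equivariant Dirac operator of Chakraborty and Pal. They proved
that an element of the commutant whose commutator with $F$ is compact must be
a scalar, so that their spectral triple has no rational Poincar\'e dual. We
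give a short and elementary proof of this theorem, by evaluating the
commutator on one sequence of vectors. The proof needs no modular theory,
spectral analysis or perturbation argument. It extends to all equivariant
Dirac operators on this space with nontrivial sign.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33

\section{Introduction}

A spectral triple $(\clh,\pi,D)$ for a $C^*$-algebra $A$ represents a class in
the $K$-homology of $A$. To implement Poincar\'e duality (see chapter~6
of~\cite{co1}, and~\cite{m} for the rational version), it has to represent a
class for a tensor product $A\otimes B$. One therefore looks for a second
algebra $B$ inside the commutant $\pi(A)'$, with a dense subalgebra whose
commutators with $D$ are bounded.

For the quantum $SU(2)$ group, an equivariant triple on the $L_2$ space of the
Haar state was found by Chakraborty and Pal~(\cite{c-p}), and its local index
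formula was worked out by Connes~(\cite{co3}). The main theorem of~\cite{c-p2}
says that in this case there is no room for a second algebra: within the
commutant, only the scalars commute with $\operatorname{sign}D$ modulo compact
operators. The proof given there, which is the only one we know of, has three
stages. The commutant is first described through the modular conjugation,
computed from Clebsch--Gordan coefficients. Functions of $\beta^*\beta$, where
$\alpha$ and $\beta$ are the usual generators, are then treated by comparing
the eigenvectors of $\beta^*\beta$ with those of an auxiliary operator. The
general case is finally reached through operator valued Fourier coefficients.

The proof in this article needs none of these stages. An operator $T$ in the
commutant is determined by the vector $T\Omega$, where $\Omega$ is the cyclic
vector, and we work with this vector directly. Evaluating the commutator on
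the sequence $\alpha^{*k}\Omega$ shows that, after a scalar is subtracted from
$T$, half of the homogeneous components of $T\Omega$ vanish. Taking adjoints
disposes of the other half.

Testing a compact operator on the orbit of a shift is an old device, familiar
from the proof by Brown and Halmos~(\cite{b-h}) that a compact Toeplitz
operator is zero. The nearest classical analogue of the present situation is
the theorem of Cotlar and Sadosky (\cite{c-s}, see also~\cite{a-y-z}) that a
compact big Hankel operator on the Hardy space of the bidisc is zero. The
decomposition of the $L_2$ space that we use, and the idea of going to infinity
along its diagonal summands, are already present in~\cite{c-p2}.

Section~2 contains the notation and two short lemmas. The theorem is proved in
section~3. In section~4, which is not needed for the main result, we adapt the
argument to the other equivariant Dirac operators.

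\section{A decomposition of the $L_2$ space}

Fix $0<q<1$, and write $\bbn=\{0,1,2,\ldots\}$. The algebra $\cla=C(SU_q(2))$
is the universal unital $C^*$-algebra with generators $\alpha,\beta$ and
relations
\begin{equation}\label{rel}
\alpha^*\alpha+\beta^*\beta=I=\alpha\alpha^*+q^2\beta\beta^*,\quad
\alpha\beta=q\beta\alpha,\quad \alpha\beta^*=q\beta^*\alpha,\quad
\beta^*\beta=\beta\beta^*.
\end{equation}
In particular $\alpha$ and $\beta$ are contractions. Put $\gamma=\beta^*\beta$
and $\alpha^{*k}=(\alpha^*)^k$. Let $(\clh,\pi,\Omega)$ be the GNS triple of
the Haar state $h$, so that $\clh=L_2(h)$. We write $a$ for $\pi(a)$.

We take two standard facts about $SU_q(2)$ for granted. The first is
Woronowicz's formula for the Haar state (appendix~A1, \cite{wo}): for a
polynomial $f$,
\begin{equation}\label{haar}
h(f(\gamma))=(1-q^2)\sum_{l\geq 0}q^{2l}f(q^{2l}).
\end{equation}
The second concerns the Peter--Weyl orthonormal basis
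$\{e^{(n)}_{ij}: n\in\half\bbn,\ i,j=-n,-n+1,\ldots,n\}$ of $\clh$, in which
$e^{(0)}_{00}=\Omega$. One has (section~2, \cite{c-p})
\begin{equation}\label{shift}
\alpha e^{(n)}_{ij}\in
 \operatorname{span}\Bigl\{e^{(n\pm\half)}_{i-\half,j-\half}\Bigr\},\qquad
\beta e^{(n)}_{ij}\in
 \operatorname{span}\Bigl\{e^{(n\pm\half)}_{i+\half,j-\half}\Bigr\},
\end{equation}
where a symbol with indices out of range stands for zero. Consequently
$\alpha^*$ and $\beta^*$ also change $n$ by $\pm\half$, and they shift $(i,j)$
in the opposite directions. The values of the coefficients will play no role.

The Dirac operator of~\cite{c-p} multiplies $e^{(n)}_{ij}$ by $2n+1$ if
$i\neq n$, and by $-(2n+1)$ if $i=n$. We denote it by $D$. Thus
\[
F:=\operatorname{sign}D=I-2P,
\]
where $P$ is the projection onto the closed span of the vectors $e^{(n)}_{nj}$.

For $i,j\in\half\bbz$ with $i-j\in\bbz$, let $\clh_{ij}$ be the closed span of
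the basis vectors with lower indices $(i,j)$. Then
$\clh=\bigoplus\clh_{ij}$, and by (\ref{shift}),
\begin{equation}\label{grade}
\alpha^{*k}\clh_{ij}\subseteq\clh_{i+\frac k2,\,j+\frac k2}.
\end{equation}

\begin{lmma}\label{alpha}
\begin{enumerate}
\item There is a $c>0$ such that $\|\alpha^{*k}v\|\geq c\|v\|$ for all
$k\in\bbn$ and $v\in\clh$.
\item The vector $\Omega$ is not in the range of $\alpha^*$.
\end{enumerate}
\end{lmma}
\begin{proof}
From $\alpha\alpha^*=I-q^2\gamma$ and $\alpha\gamma=q^2\gamma\alpha$ one gets
by induction the familiar identity
$\alpha^k\alpha^{*k}=\prod_{l=1}^k(I-q^{2l}\gamma)$. Since
$0\leq\gamma\leq I$, part~1 holds with $c^2=\prod_{l\geq1}(1-q^{2l})>0$.

The operators $\beta^k\alpha^*=q^k\alpha^*\beta^k$ tend to zero in norm,
whereas $\|\beta^k\Omega\|^2=h(\gamma^k)\geq 1-q^2$ by (\ref{haar}). This
gives part~2.
\end{proof}

\begin{lmma}\label{proj}
The projection $P$ leaves each $\clh_{ij}$ invariant, and
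\[
P\clh_{ij}=\{0\}\quad\text{for } i<j,\qquad\qquad
P\clh_{\frac k2,\frac k2}=\bbc\,\alpha^{*k}\Omega\quad\text{for }k\in\bbn.
\]
\end{lmma}
\begin{proof}
By the definition of $P$, we have $P\clh_{ij}=\bbc\,e^{(i)}_{ij}$, which is
zero if $i<j$. By (\ref{shift}), the nonzero vector $\alpha^{*k}\Omega$ is a
combination of the $e^{(n)}_{k/2,k/2}$ with $n\leq k/2$, and of these only
$n=k/2$ is in range.
\end{proof}

\section{The main theorem}

The following is theorem~4.1 of~\cite{c-p2}.

\begin{thm}[Chakraborty--Pal]\label{main}
The only operators $T\in\pi(\cla)'$ for which $[F,T]$ is compact are the
scalars.
\end{thm}
\begin{proof}
The operators satisfying the hypothesis form a linear space that contains $I$
and is closed under adjoints. So we may assume that $T=T^*$ and that
$\xi:=T\Omega$ is orthogonal to $\Omega$. We will show that $T=0$. Write
$\xi_{ij}$ for the component of $\xi$ in $\clh_{ij}$.

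The sequence $\alpha^{*k}\Omega$ is bounded and orthogonal, so it tends weakly
to zero. It lies in the range of $P$, and $[T,P]$ is compact. Hence
\[
(I-P)\alpha^{*k}\xi=(I-P)T\alpha^{*k}\Omega=[T,P]\alpha^{*k}\Omega
\longrightarrow 0
\]
in norm. By (\ref{grade}) and lemma~\ref{proj}, the operator
$(I-P)\alpha^{*k}$ takes distinct components of $\xi$ to orthogonal vectors.
Therefore
\begin{equation}\label{key}
\lim_{k\to\infty}\|(I-P)\alpha^{*k}\xi_{ij}\|=0\qquad\text{for all } i,j.
\end{equation}
We claim that
\begin{equation}\label{halfplane}
\xi_{ij}=0\qquad\text{if } i<j \text{ or } i=j\leq 0.
\end{equation}

If $i<j$, then $P\alpha^{*k}\xi_{ij}=0$ by lemma~\ref{proj}. So the norm in
(\ref{key}) is at least $c\|\xi_{ij}\|$ by lemma~\ref{alpha}, and
$\xi_{ij}=0$.

If $i=j=-m/2$ with $m\in\bbn$, put $\eta=\alpha^{*m}\xi_{ij}\in\clh_{00}$. By
lemma~\ref{proj}, there are scalars $\lambda_k$ with
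$P\alpha^{*k}\eta=\lambda_k\alpha^{*k}\Omega$. Then
\[
c\|\eta-\lambda_k\Omega\|\leq\|\alpha^{*k}(\eta-\lambda_k\Omega)\|
=\|(I-P)\alpha^{*(k+m)}\xi_{ij}\|\longrightarrow 0,
\]
so $\eta$ is a multiple of $\Omega$. This multiple is zero: for $m=0$ because
$\xi\perp\Omega$, and for $m>0$ because $\Omega$ is not in the range of
$\alpha^*$. As $\alpha^{*m}$ is injective, $\xi_{ij}=0$. This proves
(\ref{halfplane}).

Now let $x$ be any word in $\alpha,\alpha^*,\beta,\beta^*$. By (\ref{shift}),
there is a pair $(i,j)$ with $x\Omega\in\clh_{ij}$ and
$x^*\Omega\in\clh_{-i,-j}$. Since $T$ is self-adjoint and commutes with $x^*$,
\[
\langle x\Omega,\xi\rangle=\langle\Omega,Tx^*\Omega\rangle
=\langle\xi,x^*\Omega\rangle.
\]
One of the pairs $(i,j)$ and $(-i,-j)$ is covered by (\ref{halfplane}), so this
number is zero. The vectors $x\Omega$ span a dense subspace, hence $\xi=0$.
Finally $Tx\Omega=x\xi=0$ for every $x$, so $T=0$.
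\end{proof}

As in~\cite{c-p2}, the statement about $D$ follows.

\begin{crlre}\label{bounded}
If $T\in\pi(\cla)'$ preserves the domain of $D$ and has bounded commutator
with $D$, then $T\in\bbc I$.
\end{crlre}
\begin{proof}
We recall the usual argument (cf.~\cite{b-j}). The operator $D$ has a compact
inverse, and $F$ is the strong limit of $\frac1\pi\int_{-r}^r(D+it)^{-1}dt$ as
$r\to\infty$. Hence
\[
[F,T]=-\frac1\pi\int_{-\infty}^{\infty}(D+it)^{-1}[D,T](D+it)^{-1}\,dt.
\]
This is a norm convergent integral of compact operators, so
theorem~\ref{main} applies.
\end{proof}

\begin{rmrk}
Thus a representation that commutes with $\pi$ and forms a spectral triple with
$D$ acts by scalars. This is the obstruction to a rational Poincar\'e dual
described in remark~4.11 of~\cite{c-p2}.
\end{rmrk}

\section{Other equivariant Dirac operators}

For a finite set $E\subset\bbn$, let $P_E$ and $P'_E$ be the projections onto
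the closed spans of the $e^{(n)}_{ij}$ with $n-i\in E$ and with $n-j\in E$
respectively. Thus $P=P_{\{0\}}$. Up to a compact operator, the sign of a Dirac
operator on $\clh$ that is equivariant for the right regular representation is
$\pm(I-2P_E)$ for some $E$ (section~3, \cite{c-p}). The empty set corresponds
to a trivial sign. The projections $P'_E$ are the counterparts for the left
regular representation. Remarks~4.9 and~4.12 of~\cite{c-p2} indicate that the
main theorem carries over to such operators. Here is a proof.

\begin{thm}\label{general}
Let $E\subset\bbn$ be finite and nonempty, and let $T\in\pi(\cla)'$. If
$[P_E,T]$ or $[P'_E,T]$ is compact, then $T\in\bbc I$.
\end{thm}

One more fact is needed. It is lemma~2.5 of~\cite{c-p2}, and we include what is
essentially the same proof.

\begin{lmma}\label{inj}
The operators $\beta$ and $\beta^*$ are injective on $\clh$.
\end{lmma}
\begin{proof}
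Let $R$ be the projection onto $\ker\gamma=\ker\beta=\ker\beta^*$. By
(\ref{rel}) this subspace is invariant under the generators and their adjoints,
so $R\in\pi(\cla)'$. For every $k$ we have $R\leq(I-\gamma)^k$, and hence
$\|R\Omega\|^2\leq h((I-\gamma)^k)$. The right hand side tends to zero by
(\ref{haar}). So $R\Omega=0$, and $R=0$ because $\Omega$ is cyclic.
\end{proof}

\begin{proof}[Proof of theorem~\ref{general}]
Exchanging $\beta$ with $\beta^*$ and $e^{(n)}_{ij}$ with $e^{(n)}_{ji}$
preserves (\ref{rel})--(\ref{shift}), which are all that we use. So it is
enough to treat $P_E$.

Let $N=\max E$ and $B=(\beta^*)^N$. Then $B$ is injective, maps $\clh_{ij}$
into $\clh_{i-\frac N2,\,j+\frac N2}$, and satisfies
$B\alpha^*=q^N\alpha^*B$. In place of lemma~\ref{proj}, we have
\begin{equation}\label{projE}
P_E\clh_{ij}=\{0\}\quad\text{for } j-i>N,\qquad
P_E\clh_{\frac{k-N}2,\frac{k+N}2}=\bbc\,\alpha^{*k}B\Omega\quad
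\text{for }k\in\bbn.
\end{equation}
Indeed, every basis vector has $n-i\geq j-i$, with equality only when $n=j$.
This gives the first formula, and shows that the left hand side of the second
is spanned by the basis vector with $n=\frac{k+N}2$. By (\ref{shift}), the
nonzero vector $\alpha^{*k}B\Omega$ has the same lower indices and involves
only $n\leq\frac{k+N}2$, so it is a multiple of this basis vector.

Normalize $T$ and define $\xi$ as in the proof of theorem~\ref{main}. Applying
$[T,P_E]$ to the bounded orthogonal sequence $\alpha^{*k}B\Omega$ and taking
components, we get
\[
\lim_{k\to\infty}\|(I-P_E)\alpha^{*k}B\xi_{ij}\|=0\qquad\text{for all } i,j.
\]
If $i<j$, this norm is at least $c\|B\xi_{ij}\|$ by (\ref{projE}), so
$\xi_{ij}=0$. If $i=j=-m/2$ with $m\in\bbn$, then (\ref{projE}) gives scalars
$\lambda_k$ with
\[
c\|\alpha^{*m}B\xi_{ij}-\lambda_kB\Omega\|
\leq\|(I-P_E)\alpha^{*(k+m)}B\xi_{ij}\|\longrightarrow0.
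\]
Hence $B\alpha^{*m}\xi_{ij}=q^{mN}\alpha^{*m}B\xi_{ij}$ is a multiple of
$B\Omega$, and so $\alpha^{*m}\xi_{ij}$ is a multiple of $\Omega$. As before,
this forces $\xi_{ij}=0$. Thus (\ref{halfplane}) holds, and the last paragraph
of the proof of theorem~\ref{main} gives $T=0$.
\end{proof}

\end{document}
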